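# Optimal variable selection in generalized additive coefficient models with high-dimensional dependent covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Carroll, Liang and Xu [*Ann. Statist.* **43** (2015) 2102–2131] proved that the adaptive group Lasso identifies the relevant covariates of a high-dimensional generalized additive coefficient model when their number and their coefficient functions are fixed. We determine how small these functions may be. With $n$ observations, $p\ge n$ covariates and smoothness $r$, the threshold for exact selection, in squared $L_2$ norm, is of order
$$\frac{\log p}{n}+\Big(\frac{\sqrt{\log p}}{n}\Big)^{4r/(4r+1)}.$$
We attain it in polynomial time, under dependent covariates, a general link and an unknown variance function, and we prove a matching lower bound. The number of relevant covariates may grow as a power of $n$ without changing the threshold. The procedure adapts to $r$, and a refit estimates all coefficient functions at the univariate optimal rate. For sparse additive models, the method removes a power of the sparsity from the sufficient condition of Wahl (2014).

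## 1. Introduction

The effect of a predictor often depends on the circumstances in which it acts. The influence of a genetic marker on a disease, for instance, may vary with sleep or exercise. Let $Y$ be a response, $\mathbf T=(T_1,\dots,T_p)^{\top}$ the predictors, and $\mathbf X\in[0,1]^d$ the variables that modify their effects. The generalized additive coefficient model (GACM) [Xue and Yang (2006), Xue and Liang (2010)] is
$$E(Y\mid\mathbf X,\mathbf T)=g^{-1}(\eta),\qquad \eta=\sum_{\ell=1}^p\alpha_\ell(\mathbf X)T_\ell,\qquad \alpha_\ell(\mathbf x)=\alpha_{\ell0}+\sum_{k=1}^d\alpha_{\ell k}(x_k),\tag{1}$$
with a known link $g$ and unknown functions of smoothness $r$. Here $d$ is fixed, $p$ is large, and $S=\{\ell:\alpha_\ell\not\equiv0\}$ has at most $s$ elements.

Theorem 1 of Ma et al. (2015) states that the adaptive group Lasso recovers $S$ with probability tending to one. In that result $s$ and the nonzero functions are fixed, and the optimal number of knots permits $\log p=o\{n^{2r/(2r+1)}\}$. Three questions remain: (i) how small can the nonzero functions be, (ii) does the answer worsen when $s$ grows and the predictors are dependent, and (iii) can the limit be reached by a feasible algorithm that does not know $r$?

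Put $L=\log(p\vee n)$. Two rates are relevant:
$$\delta_n^2=\frac Ln+n^{-2r/(2r+1)},\qquad \rho_n^2=\frac Ln+\Big(\frac{\sqrt L}{n}\Big)^{4r/(4r+1)}.\tag{2}$$
The first is the usual estimation error per active function, and the second is a testing rate. The last term of $\rho_n^2$ is a weighted geometric mean of the two terms of $\delta_n^2$. Hence $\rho_n^2\le2\delta_n^2$, and $\rho_n=o(\delta_n)$ when $L=o\{n^{1/(2r+1)}\}$.

Selection in additive and varying coefficient models has been studied through group penalties [Huang, Horowitz and Wei (2010), Wei, Huang and Li (2011), Lian (2012)] and forward regression [Cheng, Honda and Zhang (2016)]. To our knowledge, none of these guarantees reaches below the estimation error. The criterion of Zhang, Liu and Yang (2026) allows much stronger dependence than we do, but needs a signal at least proportional to the dimension of a group. Testing rates are known to govern selection in Gaussian white noise and sequence models, where the components can be examined separately; see Comminges and Dalalyan (2012), Ingster and Stepanova (2014), Butucea and Stepanova (2017) and Butucea et al. (2023).

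The closest result for a dependent random design is Corollary 3 of Wahl (2014). It concerns the sparse additive model with Gaussian errors of known variance, known $r$ and known $|S|=s$. An exhaustive search over subsets recovers $S$ if the smallest squared norm is at least a constant times
$$\frac Ln+s^{1/(4r+1)}\Big(\frac{\sqrt L}{n}\Big)^{4r/(4r+1)}+s^{2r+1}\Big(\frac{L^4}{n}\Big)^{2r}.\tag{3}$$
Wahl points out that the power of $s$ in the middle term is absent from the white noise threshold.

This paper answers (i)–(iii) over an explicit polynomial range of $s$. Theorem 1 gives exact selection in (1) at the rate $\rho_n$, with no factor depending on $s$. It uses no irrepresentable condition and no sparsity of an inverse covariance matrix. Theorem 2 gives the univariate estimation rate for all components simultaneously. Theorem 3 shows that $\rho_n$ cannot be improved. Theorem 4 removes the factor $s^{1/(4r+1)}$ from (3), and replaces the exhaustive search by a polynomial-time algorithm.

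The difficulty is that, under dependence, the errors in the active components leak into the inactive ones, and these errors can be far larger than the signals sought. We fit every model at a fine resolution, which makes the bias negligible, and test only the coarse part of each fit. Multiplying the fits from two independent subsamples cancels the squared noise. We then show that a forward–backward search driven by these statistics contracts to $S$, although it reuses the same data at every step.

Several ingredients are borrowed. Forward–backward search is analyzed by Zhang (2011), and ranking coefficients together with scores comes from hard thresholding pursuit [Foucart (2011)]. Splitting the sample to estimate a quadratic functional goes back to Bickel and Ritov (1988), and screening followed by cleaning to Wasserman and Roeder (2009). An undersmoothed first fit is used by Horowitz and Mammen (2004) and Ma et al. (2015). Union bounds graded by the distance from the true model appear in Wainwright (2009) and Wahl (2014).

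Section 2 presents the selector and the main theorem. Section 3 treats estimation, the lower bound and additive models, and Section 4 discusses limitations. The regularity conditions (C1)–(C5) and all proofs are in the Appendix.

## 2. Testing based variable selection

Let $(Y_i,\mathbf X_i,\mathbf T_i)$, $1\le i\le n$, be independent copies of $(Y,\mathbf X,\mathbf T)$. We split them into five parts $\mathcal D_0,\dots,\mathcal D_4$ of size $m=\lfloor n/5\rfloor$. The integer $s\ge1$ is a known upper bound on $|S|$. Let $\mu$ equal $g^{-1}$ on the interval $\mathcal I$ of condition (C5), and extend it linearly outside $\mathcal I$ with a continuous derivative.

### 2.1. Spline approximation

Write $\|\cdot\|$ for the norm of $L_2([0,1]^d)$. For a vector $b=(b_1,\dots,b_p)$ of functions, put $\|b\|^2=\sum_\ell\|b_\ell\|^2$, and let $b_A$ be its restriction to $A\subset\{1,\dots,p\}$.

Fix an integer $q\ge r$. For $J$ a power of two, let $\mathcal G_J$ consist of the additive functions whose components are polynomials of degree less than $q$ on each of $J$ equal intervals. These spaces are nested. The orthogonal projection $\Pi_J$ onto $\mathcal G_J$ acts on each additive component separately. Expansion in local Legendre polynomials and Taylor's theorem give, under (C3),
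$$\dim\mathcal G_J\le dqJ,\qquad \|f\|_\infty^2\le CJ\|f\|^2\quad(f\in\mathcal G_J),\qquad \|\alpha_\ell-\Pi_J\alpha_\ell\|_\infty\le CJ^{-r}.\tag{4}$$

Let $\bar s=s\lceil\log_2n\rceil$. Let $K$ be the largest power of two not exceeding $n/(\bar sL\log n)$, and put $\mathcal J=\{1,2,4,\dots,K\}$. We identify members of $\mathcal G_K$ with their coefficients in an orthonormal basis. The design matrix of $\mathcal D_h$ is defined by
$$\mathbf Z_hb=m^{-1/2}\{\mathbf T_i^\top b(\mathbf X_i)\}_{i\in\mathcal D_h},\qquad b\in\mathcal G_K^p,$$
and $\mathbf Z_{h,M}$ denotes its columns for the groups in $M$.

### 2.2. Forward–backward selector

Let $\tilde\alpha$ be the initial estimator of Section 2.3, which uses only $\mathcal D_0$. Form the working responses
$$\tilde Y_i=\tilde\eta_i+\frac{Y_i-\mu(\tilde\eta_i)}{\mu'(\tilde\eta_i)},\qquad \tilde\eta_i=\mathbf T_i^\top\tilde\alpha(\mathbf X_i),$$
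and let $\mathbf y_h=m^{-1/2}(\tilde Y_i)_{i\in\mathcal D_h}$. For the identity link, $\tilde Y_i=Y_i$ and no initial estimator is needed.

For a model $M$, define $v^h(M)\in\mathcal G_K^p$ as the least squares coefficients on $M$ and the scores off $M$:
$$v^h_M=(\mathbf Z_{h,M}^\top\mathbf Z_{h,M})^{-1}\mathbf Z_{h,M}^\top\mathbf y_h,\qquad v^h_\ell=\mathbf Z_{h,\ell}^\top(\mathbf y_h-\mathbf Z_{h,M}v^h_M)\quad(\ell\notin M).\tag{5}$$
A generalized inverse is used if necessary. The test statistics and thresholds are
$$\hat\theta_{\ell,J}(M)=\big\langle\Pi_Jv^1_\ell(M),\Pi_Jv^2_\ell(M)\big\rangle_+^{1/2},\qquad \tau_J^2=\Lambda\lambda_J,\qquad \lambda_J=\frac{\sqrt{JL}+L}{n}+\lambda_0,\tag{6}$$
where $\Lambda\ge1$ and $\lambda_0\ge0$ are tuning parameters. Define $\hat\theta'_{\ell,J}(M)$ in the same way from $\mathcal D_3$ and $\mathcal D_4$.

Among the indices $\ell\in B$ with $\hat\theta_{\ell,J}(M)\ge\tau_J$, let $\operatorname{Top}_J(B;M)$ retain the $s$ with the largest statistics, or all of them if there are fewer than $s$. Ties are broken by index. The procedure has two stages.

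*Screening.* For each $J\in\mathcal J$, start from $M=\varnothing$ and repeat the following cycle $\lceil3\log_2n\rceil$ times.

1. Perform $N_0$ forward steps, $M\leftarrow M\cup\operatorname{Top}_J(M^c;M)$.
2. Perform one backward step, $M\leftarrow\operatorname{Top}_J(M;M)$.

Call the result $\hat M_J$, and put $\hat M=\bigcup_{J\in\mathcal J}\hat M_J$.

*Cleaning.* Return
$$\hat S=\{\ell\in\hat M:\ \hat\theta'_{\ell,J}(\hat M)\ge\tau_J\text{ for some }J\in\mathcal J\}.$$

The growth of $s$ and $p$ is restricted through
$$\Delta_n=s^{2r+1}\Big(\frac{L\log^2n}{n}\Big)^{2r}+\iota\,s^2\delta_n^{4-1/r},\tag{7}$$
where $\iota=0$ for the identity link and $\iota=1$ otherwise. The two terms bound the squared errors of spline approximation and of linearization.

**Assumption 1.** $L\le n$, $0\le\lambda_0\le\rho_n^2$, and $\Delta_n=o(L/n+\lambda_0)$.

**Theorem 1.** *Suppose that (C1)–(C5) and Assumption 1 hold. There are constants $N_0$ and $\Lambda_0$, depending only on $d$, $q$ and the constant $C_0$ in the conditions, with the following property. For each fixed $\Lambda\ge\Lambda_0$ there is a constant $C_*$ such that, if*
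$$\min_{\ell\in S}\|\alpha_\ell\|\ge C_*\rho_n,$$
*then $P(\hat S=S)\to1$. The convergence is uniform over all distributions that meet these requirements.*

### 2.3. Choice of the initial estimator

We use the rule of Lepski (1990). Given estimates $(f_J)_{J\in\mathcal J}$ and increasing tolerances $\sigma_J$, it selects the smallest $\hat J$ such that $\|f_{\hat J}-f_J\|\le\sigma_J$ for all $J\ge\hat J$. For any $f$ and $J^\circ\in\mathcal J$, the triangle inequality gives
$$\|f_J-f\|\le\sigma_J/2\ \text{ for all }J\ge J^\circ\quad\Longrightarrow\quad \hat J\le J^\circ\ \text{ and }\ \|f_{\hat J}-f\|\le3\sigma_{J^\circ}/2.\tag{8}$$

Let $G'=\mu$ and $\omega_J=\Lambda\{(J+L)/n\}^{1/2}$. For $J\in\mathcal J$, let $\hat b_J$ minimize the convex group Lasso criterion
$$\frac1m\sum_{i\in\mathcal D_0}\big[G\{\mathbf T_i^\top b(\mathbf X_i)\}-Y_i\mathbf T_i^\top b(\mathbf X_i)\big]+\omega_J\sum_{\ell=1}^p\|b_\ell\|,\qquad b\in\mathcal G_J^p.$$
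Choose $\hat J$ by Lepski's rule with $\sigma_J=\Lambda\sqrt s\,\omega_J$. The estimator $\tilde\alpha$ keeps the $s$ components of $\hat b_{\hat J}$ with the largest norms and sets the others to zero. It may miss weak signals, since it serves only to linearize the link.

### 2.4. Selection of tuning parameters

With $\lambda_0=0$, no part of the procedure depends on $r\in[1,q]$. If $r$ is known, $\lambda_0=\rho_n^2$ allows a larger $s$. Overstating $s$ does not change the threshold as long as Assumption 1 holds. The computation consists of $O(\log n)$ convex programs and $O(\log^2n)$ least squares fits with $O(n)$ unknowns, each followed by one pass over the $p$ groups.

**Remark 1.** If $s$ is bounded, Assumption 1 holds with $\lambda_0=0$ whenever $\log p=o(n/\log^4n)$, for every $r\in[1,q]$ and every link satisfying (C5). This contains the range $\log p=o\{n^{2r/(2r+1)}\}$ of Ma et al. (2015).

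**Remark 2.** If $p$ is polynomial in $n$ and $s=O(n^a)$, Assumption 1 holds for $a$ below the following values.

| Link | $\lambda_0=0$ | $\lambda_0=\rho_n^2$ |
|---|---|---|
| Identity | $\dfrac{2r-1}{2r+1}$ | $\dfrac{2r(4r-1)}{(2r+1)(4r+1)}$ |
| General | $\dfrac{r-1}{2r+1}$ | $\dfrac{8r^2-4r-1}{2(2r+1)(4r+1)}$ |

For example, let $r=2$. Up to logarithms, functions of squared norm $n^{-8/9}$ are selected correctly, whereas the squared estimation error is $n^{-4/5}$. With the identity link, there may be $n^a$ such functions for any $a<28/45$.

## 3. Estimation after selection and optimality

### 3.1. Final estimator

Discard the predictors outside $\hat S$. In the reduced problem, recompute $K$, the initial estimator and the working responses with $L=\log n$, and obtain $v^1(\hat S)$ from (5). For $\ell\in\hat S$, choose $\hat\alpha_\ell$ from the family $\{\Pi_Jv^1_\ell(\hat S)\}_J$ by Lepski's rule with $\sigma_J=\Lambda\{(J+\log n)/n\}^{1/2}$. Put $\hat\alpha_\ell=0$ for $\ell\notin\hat S$.

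**Theorem 2.** *Under the conditions of Theorem 1, there is a constant $C_\Lambda$ such that*
$$P\Big\{\max_{1\le\ell\le p}\|\hat\alpha_\ell-\alpha_\ell\|\le C_\Lambda n^{-r/(2r+1)}\Big\}\to1.$$

This is the best rate available from Theorem 1(ii) of Ma et al. (2015). It now holds for growing $s$, weak signals and unknown $r$.

### 3.2. Minimax lower bound

We consider two response distributions:

- (a) $Y=\eta+\varepsilon$, with $\mathcal I=\mathbb R$ and $\varepsilon\sim N(0,\sigma^2)$ independent of the covariates;
- (b) $Y$ is Bernoulli with mean $\mu(\eta)$, where $0$ is interior to $\mathcal I$, $0<\mu(0)<1$ and $\max_\ell|T_\ell|\le C_0$.

**Theorem 3.** *Let $3\le p\le e^n$. Fix any law of $(\mathbf X,\mathbf T)$ satisfying (C1) and (C2), and assume (a) or (b) with a link satisfying (C5). There is a constant $c>0$, independent of $n$, $p$ and $s$, with the following property. For every selector $\check S$ there is a model satisfying (C3) and (C5) such that*
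$$\min_{\ell\in S}\|\alpha_\ell\|^2\ge c\Big\{\frac{\log p}{n}+\Big(\frac{\sqrt{\log p}}{n}\Big)^{4r/(4r+1)}\Big\}\qquad\text{and}\qquad P(\check S=S)\le p^{-1/4}.$$

Thus, when $p$ is at least a positive power of $n$ and Assumption 1 holds, $\rho_n$ is the minimax rate of separation for each admissible design.

### 3.3. Sparse additive models

To compare directly with (3), consider
$$Y=\sum_{\ell=1}^pf_\ell(W_\ell)+\varepsilon,\qquad Ef_\ell(W_\ell)=0.\tag{9}$$
Each $W_\ell$ has a density on $[0,1]$ with values in $[1/C_0,C_0]$. The $f_\ell$ lie in a fixed ball of the periodic Sobolev space of order $r>1/2$, and at most $s$ of them are nonzero. The error satisfies (C4) conditionally on $(W_1,\dots,W_p)$. For all centered functions $u_\ell$ and all $|A|\le2\bar s$, assume
$$C_0^{-1}\sum_{\ell\in A}Eu_\ell^2(W_\ell)\le E\Big\{\sum_{\ell\in A}u_\ell(W_\ell)\Big\}^2\le C_0\sum_{\ell\in A}Eu_\ell^2(W_\ell).\tag{10}$$
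This is the design condition behind (3), with $\bar s$ in place of $s$.

For coordinate $\ell$, replace $\mathcal G_J$ by the trigonometric polynomials $u$ of degree at most $J$ with $Eu(W_\ell)=0$. As in Wahl (2014), these centered spaces are taken as given. Set $\mathbf Z_hb=m^{-1/2}\{\sum_\ell b_\ell(W_{i\ell})\}_{i\in\mathcal D_h}$, and let $K$ be the largest power of two not exceeding $n/(\bar sL^4\log n)$.

**Theorem 4.** *In model (9), suppose that Assumption 1 holds with $\Delta_n=s^{2r+1}(L^4\log^2n/n)^{2r}$. Then the conclusion of Theorem 1 holds with $f_\ell$ in place of $\alpha_\ell$, and with constants depending on $C_0$ and the Sobolev ball.*

With $\lambda_0=\rho_n^2$, the side condition matches the last term of (3) up to logarithms, and the factor $s^{1/(4r+1)}$ has disappeared.

## 4. Discussions

Dependence among the predictors, a nonlinear link and an unknown variance function do not alter the order of the selection threshold, and the threshold is attainable in polynomial time. Since $P(\hat S=S)\to1$, any confidence band that is asymptotically valid for the true submodel remains valid after selection by $\hat S$.

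The results have limitations. They identify the order of the threshold and not its constant. The constants $N_0$ and $\Lambda_0$ depend on the bounds in the conditions, and we have not studied a data-driven choice or finite-sample performance. Finally, we do not claim that the range of $s$ in Assumption 1 is the largest possible.

## Appendix

Below, $c$ and $C$ are positive constants depending only on $(C_0,d,q)$, while $C_\Lambda$ may also depend on $\Lambda$. "With high probability" (w.h.p.) means with probability tending to one, uniformly over the distributions considered. We take $n$ large throughout, except in Section A.5. The empirical mean over a subsample is denoted by $P_m$.

### A.1. Assumptions

The following conditions hold for a constant $C_0\ge1$.

**(C1)** The density of $\mathbf X$ on $[0,1]^d$ takes values in $[1/C_0,C_0]$.

**(C2)** For every $\mathbf x$ and every unit vector $u\in\mathbb R^p$ with at most $\bar s$ nonzero entries,
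$$E\{(u^\top\mathbf T)^2\mid\mathbf X=\mathbf x\}\ge1/C_0,\qquad E[\exp\{(u^\top\mathbf T)^2/C_0\}\mid\mathbf X=\mathbf x]\le2.$$

**(C3)** We have $|S|\le s$ and $|\alpha_{\ell0}|\le C_0$. Each $\alpha_{\ell k}$ has Hölder norm of order $r$ at most $C_0$, where $1\le r\le q$. For integer $r$, this means that the derivative of order $r-1$ is Lipschitz.

**(C4)** The error $\varepsilon=Y-E(Y\mid\mathbf X,\mathbf T)$ satisfies $E(e^{t\varepsilon}\mid\mathbf X,\mathbf T)\le e^{C_0t^2/2}$ for all real $t$.

**(C5)** Almost surely, $\eta$ lies in a known closed interval $\mathcal I$, possibly $\mathbb R$, on which $1/C_0\le(g^{-1})'\le C_0$ and $|(g^{-1})''|\le C_0$.

Conditions (C1), (C3) and (C4) are versions of those in Ma et al. (2015). Condition (C5) covers the identity link, and the logit and probit links when $\eta$ is bounded. Condition (C2) is stronger than their design condition, which restricts the joint law of the active predictors only. Some joint restriction on the inactive predictors is unavoidable, because $S$ is not identifiable if one of them duplicates an active predictor. No smoothness in $\mathbf x$ of the law of $\mathbf T$ is required.

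### A.2. Preliminary lemmas

Put $\hat\Gamma_h=\mathbf Z_h^\top\mathbf Z_h$ and $\Gamma=E\hat\Gamma_h$. By (C1) and (C2), the eigenvalues of $\Gamma_{AA}$ lie in $[1/\kappa,\kappa]$ for $|A|\le\bar s$, where $\kappa=C_0^2$.

Assumption 1 implies $\Delta_n=o(\delta_n^2)$ and $\Delta_n\to0$. In particular $K\to\infty$ and $\delta_n\to0$. Also $sK^{-2r}\le C\Delta_n$.

**Lemma A.1.** *If $K\ge1$, there is a sequence $\epsilon_n\to0$ such that w.h.p.*
$$\max_{0\le h\le4}\ \max_{|A|\le\bar s}\|\hat\Gamma_{h,AA}-\Gamma_{AA}\|_{\rm op}\le\epsilon_n.$$

*Proof.* For $b\in\mathcal G_K^p$ with $\|b\|=1$ and at most $\bar s$ nonzero components, put $Q_b=\{\mathbf T^\top b(\mathbf X)\}^2$. We must bound $\sup_b|(P_m-E)Q_b|$. Let $y=\sqrt{\log n}$ and $H=2dq^2Ky$, and write $Q_b=Q_b\wedge H+(Q_b-H)_+$.

*The excess.* Let $I_j$ be the $j$th of the $K$ intervals, and $\varphi_{ja}$, $1\le a\le q$, the orthonormal Legendre polynomials on it, so that $\varphi_{ja}^2\le2qK$. Absorbing the constant into the first additive component and centering the others, we can write
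$$b(\mathbf x)=\sum_{k,j,a}c_{kja}u_{kja}\varphi_{ja}(x_k),\qquad\sum_{k,j,a} c_{kja}^2=1,$$
with $\bar s$-sparse unit vectors $u_{kja}$. At most $dq$ terms are nonzero at each $\mathbf x$. The Cauchy–Schwarz inequality therefore gives
$$(Q_b-H)_+\le2dq^2K\sum_{k,j,a}c_{kja}^2\,1(X_k\in I_j)\{(\mathbf T^\top u_{kja})^2-y\}_+.\tag{11}$$

Take a $1/2$-net of the unit sphere on each support of size $\bar s\wedge p$. Together the nets have at most $(5p)^{\bar s}$ points, and each unit ball lies in twice the convex hull of its net. Since the summands in (11) are convex in $u_{kja}$, it suffices to bound the means of
$$\xi=1(X_k\in I_j)\{4(\mathbf T^\top u)^2-y\}_+/(4C_0)$$
for $u$ in the nets. By (C1) and (C2), $Ee^\xi\le1+2C_0K^{-1}e^{-y/(4C_0)}$. Hence $P_m\xi\le CK^{-1}e^{-cy}+t/m$ with probability at least $1-e^{-t}$, and $E\xi\le CK^{-1}e^{-cy}$. Taking $t=4\bar sL$ and a union bound over $(k,j,u)$ gives, w.h.p.,
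$$\sup_b(P_m+E)(Q_b-H)_+\le C(e^{-cy}+K\bar sL/n)\to0.$$

*The truncated part.* Fix a support $A$, and let $\Xi_A$ be the supremum of $|(P_m-E)(Q_b\wedge H)|$ over $b$ supported on $A$. Let $Z$ be the feature vector for $A$, so that $Q_b=(Z^\top b)^2$. Symmetrization and contraction [Ledoux and Talagrand (1991), Theorem 4.12] give
$$E\Xi_A\le4E\Big\|m^{-1}\sum_i\sigma_iZ_iZ_i^\top\Big\|_{\rm op},$$
where the $\sigma_i$ are independent random signs.

By (4), $\|Z\|^2\le CK\|\mathbf T_A\|^2$. Condition (C2) gives $E\{(u^\top\mathbf T)^{2j}\mid\mathbf X\}\le2C_0^jj!$ for sparse unit $u$. Conditional Hölder's inequality then yields
$$E(ZZ^\top)^j=E\|Z\|^{2j-2}ZZ^\top\preceq Cj!\,(C\bar sK)^{j-1}I,\qquad j\ge2.$$
The matrix Bernstein inequality [Tropp (2012), Theorem 6.2] states that independent centered symmetric $D\times D$ matrices $B_i$ with $EB_i^j\preceq j!\,R^{j-2}vI/2$ satisfy
$$P\Big\{\lambda_{\max}\Big(\sum_{i\le m}B_i\Big)\ge t\Big\}\le D\exp\{-t^2/(2mv+2Rt)\}.$$
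Here $R$ and $v$ are of order $\bar sK$, and $D\le Cn$. Since $\bar sK\log n/n\le1/L$, integration gives $E\Xi_A\le CL^{-1/2}$.

Finally, the functions $Q_b\wedge H$ are bounded by $H$ and have second moments at most $\kappa H$. Talagrand's inequality [Bousquet (2002)] gives
$$\Xi_A\le2E\Xi_A+C\{(Ht/m)^{1/2}+Ht/m\}$$
with probability at least $1-e^{-t}$. For $t=4\bar sL$ we have $Ht/m\le C/\sqrt{\log n}$. A union bound over $A$ finishes the proof. ∎

On the event of Lemma A.1, the eigenvalues of $\hat\Gamma_{h,AA}$ lie in $[1/(2\kappa),2\kappa]$ for $|A|\le\bar s$.

**Lemma A.2.** *Let $\mathbf e$ and $\mathbf e'$ be independent random vectors, each satisfying $E\exp(x^\top\mathbf e)\le\exp(\sigma^2\|x\|^2/2)$ for all $x$. Let $H$ be a fixed matrix with $\|H\|_{\rm op}\le1$ and rank at most $D$. Each of the following holds with probability at least $1-e^{-t}$:*
$$\|H\mathbf e\|^2\le C\sigma^2(D+t),\qquad \mathbf e^\top H\mathbf e'\le C\sigma^2(\sqrt{Dt}+t).$$

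*Proof.* Take $\sigma=1$. The first bound follows from a $1/2$-net of the unit sphere of the range of $H$. For the second, let $\mathbf z$ be an independent standard normal vector. For $u^2\le1/2$,
$$Ee^{u\mathbf e^\top H\mathbf e'}\le Ee^{u^2\|H\mathbf e'\|^2/2}=Ee^{u\mathbf z^\top H\mathbf e'}\le Ee^{u^2\|H^\top\mathbf z\|^2/2}\le(1-u^2)^{-D/2}\le e^{Du^2}.$$
Chernoff's bound gives the claim. ∎

Let $J^\circ$ be the smallest power of two with $(J^\circ)^{-r}\le\delta_n$. Then $J^\circ\le2\delta_n^{-1/r}\le2n^{1/(2r+1)}$. Considering separately $L\ge n^{1/(2r+1)}$ and $L<n^{1/(2r+1)}$, we obtain
$$(J^\circ+L)/n\le2\delta_n^2,\qquad J^{-2r}\le\delta_n^2\le2(J+L)/n\quad(J\ge J^\circ).\tag{12}$$
If $\Delta_n=o(\delta_n^2)$, then $J^\circ\le K$.

Put $\beta=(\Pi_K\alpha_\ell)_{\ell\le p}$. For $1\le h\le4$, write
$$\mathbf y_h=\mathbf Z_h\beta+\mathbf a_h+\mathbf e_h,\qquad \mathbf e_h=m^{-1/2}\{\varepsilon_i/\mu'(\tilde\eta_i)\}_{i\in\mathcal D_h}.\tag{13}$$
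Let $\mathcal F$ be generated by $\mathcal D_0$ and all the covariates. The remainder $\mathbf a_h$ is $\mathcal F$-measurable. Given $\mathcal F$, the vectors $\mathbf e_h$ are independent and satisfy the hypothesis of Lemma A.2 with $\sigma^2=C/n$.

**Lemma A.3.** *If $L\le n$, $\Delta_n=o(\delta_n^2)$ and $\Lambda$ is a large enough constant, then $\|\mathbf a_h\|^2=O_p(\Delta_n)$, uniformly over the distributions considered.*

*Proof.* The entries of $m^{1/2}\mathbf a_h$ are
$$\mathbf T_i^\top(\alpha-\beta)(\mathbf X_i)+\Big[\tilde\eta_i-\eta_i+\frac{\mu(\eta_i)-\mu(\tilde\eta_i)}{\mu'(\tilde\eta_i)}\Big].$$
The first term has second moment at most $CsK^{-2r}$. The bracket vanishes for the identity link, and in general is at most $C(\tilde\eta_i-\eta_i)^2$ in absolute value. By Markov's inequality, it suffices to show that w.h.p.
$$E\{(\tilde\eta-\eta)^4\mid\mathcal D_0\}\le C_\Lambda s^2\delta_n^{4-1/r}.\tag{14}$$

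We first bound the error of $\hat b_J$ by the argument of Bickel, Ritov and Tsybakov (2009). W.h.p., the following hold on $\mathcal D_0$ for all $J\in\mathcal J$ with $J\ge J^\circ$:
$$P_m\{\mathbf T^\top(\alpha-\Pi_J\alpha)(\mathbf X)\}^2\le CsJ^{-2r}\le Cs\omega_J^2,\qquad\max_\ell\|\Pi_J\mathbf Z_{0,\ell}^\top\boldsymbol\varepsilon\|\le\omega_J/2,$$
where $\boldsymbol\varepsilon=m^{-1/2}(\varepsilon_i)_{i\in\mathcal D_0}$. The first follows from (4), (C2), (12) and Chebyshev's inequality, with failure probability $O(1/n)$ for each $J$. The second follows from Lemmas A.1 and A.2 with $t=3L$.

Put $u=\hat b_J-\Pi_J\alpha$ and $\|u\|_{2,1}=\sum_\ell\|u_\ell\|$. The subgradient condition at $\hat b_J$, together with $1/C_0\le\mu'\le C_0$, gives
$$C_0^{-1}\|\mathbf Z_0u\|^2-C\sqrt s\,\omega_J\|\mathbf Z_0u\|-\tfrac12\omega_J\|u\|_{2,1}\le\omega_J\big(2\sqrt s\|u\|-\|u\|_{2,1}\big).$$
With $x=\|u\|/(\sqrt s\,\omega_J)$, it follows that
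$$\|\mathbf Z_0u\|^2\le Cs\omega_J^2(1+x),\qquad\|u\|_{2,1}\le Cs\omega_J(1+x).$$
Order the components of $u$ by decreasing norm and split them into blocks of size $\bar s$. The norms of the blocks after the first sum to at most $\|u\|_{2,1}/\sqrt{\bar s}$. Lemma A.1 thus gives $\|u\|\le C\|\mathbf Z_0u\|+C\|u\|_{2,1}/\sqrt{\bar s}$, and so
$$x\le C\sqrt{1+x}+C(1+x)\sqrt{s/\bar s}.$$
Since $s/\bar s\to0$, we get $x\le C$. Hence $\|\hat b_J-\alpha\|\le C\sqrt s\,\omega_J$, with $C$ independent of $\Lambda$.

For $\Lambda\ge2C$, (8) and (12) give $\hat J\le J^\circ$ and $\|\hat b_{\hat J}-\alpha\|\le C_\Lambda\sqrt s\,\delta_n$. Keeping the $s$ largest components at most doubles this error, because $\alpha$ has at most $s$ nonzero components.

Now $\tilde u=\tilde\alpha-\Pi_{J^\circ}\alpha$ belongs to $\mathcal G_{J^\circ}^p$ and has at most $2s$ nonzero components. By (C2) and (4), the left side of (14) is at most
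$$C\int\Big\{\sum_\ell\tilde u_\ell^2(\mathbf x)\Big\}^2d\mathbf x+Cs^2\delta_n^4\le CJ^\circ\|\tilde u\|^4+Cs^2\delta_n^4\le C_\Lambda s^2\delta_n^{4-1/r}.\qquad∎$$

Define the population version of (5) by
$$w_M=\Gamma_{MM}^{-1}\Gamma_{MS}\beta_S,\qquad w_\ell=\Gamma_{\ell S}\beta_S-\Gamma_{\ell M}w_M\quad(\ell\notin M),$$
and put $\theta_{\ell,J}(M)=\|\Pi_Jw_\ell(M)\|$. The next lemma bounds the errors of the statistics in aggregate. The price of uniformity in $M$ is proportional to the distance of $M$ from $S$.

**Lemma A.4.** *Under Assumption 1, there is a constant $C_1$, independent of $\Lambda$ and $N_0$, such that the following hold w.h.p.*

*(i) For all $J\in\mathcal J$ and all $M,A$ with $|M\cup A\cup S|\le\bar s$,*
$$\sum_{\ell\in A}\{\hat\theta_{\ell,J}(M)-\theta_{\ell,J}(M)\}^2\le C_1\big\{\epsilon_n^2\|\beta_{S\setminus M}\|^2+(|A|+|M\triangle S|)\lambda_J\big\}.\tag{15}$$

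*(ii) If $S\subset\hat M$, then $\{\hat\theta'_{\ell,J}(\hat M)-\|\Pi_J\beta_\ell\|\}^2\le C_1\lambda_J$ for all $\ell\in\hat M$ and $J\in\mathcal J$.*

*Proof.* Condition on $\mathcal F$. We work on the event that Lemma A.1 holds and $\max_h\|\mathbf a_h\|^2\le L/n+\lambda_0$. This event is $\mathcal F$-measurable and has high probability by Lemma A.3.

Fix $(M,A,J)$ with $A\ne\varnothing$, and let $U=S\setminus M$. Write (5) as $v^h=\mathbf V_h\mathbf y_h$. The rows of $\mathbf V_h$ belonging to $A$ form a matrix of operator norm at most $C$.

We have $w_M=\beta_M+\Gamma_{MM}^{-1}\Gamma_{MU}\beta_U$, and, for $B$ disjoint from $M$,
$$w_B=(\Gamma_{BU}-\Gamma_{BM}\Gamma_{MM}^{-1}\Gamma_{MU})\beta_U.$$
The same formulas with $\hat\Gamma_h$ in place of $\Gamma$ give $\mathbf V_h\mathbf Z_h\beta$. Hence, by (13),
$$\Pi_Jv^h_\ell=\Pi_Jw_\ell+u^h_\ell+\xi^h_\ell,\qquad\xi^h_\ell=\Pi_J(\mathbf V_h\mathbf e_h)_\ell,$$
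where $u_\ell^h$ is $\mathcal F$-measurable and
$$\sum_{\ell\in A}\|u^h_\ell\|^2\le C(\epsilon_n^2\|\beta_U\|^2+\lambda_J).\tag{16}$$

Let $\chi^1_\ell$ be the coordinate of $\xi^1_\ell$ along the unit vector in the direction of $\Pi_Jw_\ell+u^2_\ell$, with $\chi^1_\ell=0$ if that vector vanishes. Define $\chi^2_\ell$ symmetrically. Put
$$x_\ell=\|u^1_\ell\|+\|u^2_\ell\|+|\chi^1_\ell|+|\chi^2_\ell|,\qquad z_\ell=|\langle\xi^1_\ell,\xi^2_\ell\rangle|.$$
Expanding the inner product in (6) gives $|\hat\theta_\ell^2-\theta_\ell^2|\le\theta_\ell x_\ell+x_\ell^2+z_\ell$. The sum $\hat\theta_\ell+\theta_\ell$ is at least $\theta_\ell$ and at least $|\hat\theta_\ell-\theta_\ell|$. Therefore $|\hat\theta_\ell-\theta_\ell|\le x_\ell+(x_\ell^2+z_\ell)^{1/2}$, and
$$(\hat\theta_\ell-\theta_\ell)^2\le8x_\ell^2+2z_\ell.\tag{17}$$

The vector $(\chi^h_\ell)_{\ell\in A}$ is the image of $\mathbf e_h$ under an $\mathcal F$-measurable matrix of rank at most $|A|$ and norm at most $C$. Also,
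$$\sum_{\ell\in A}z_\ell=\max_{\zeta\in\{\pm1\}^A}\mathbf e_1^\top H_\zeta\mathbf e_2,\qquad H_\zeta=\sum_{\ell\in A}\zeta_\ell\mathbf V_{1,\ell}^\top\Pi_J\mathbf V_{2,\ell}.$$
Each $H_\zeta$ has rank at most $C|A|J$, and norm at most $C$ by the Cauchy–Schwarz inequality.

Let $a=|A|$ and $b=|M\triangle S|$, and apply Lemma A.2 with $t=5(a+b)L$. For given $(a,b)$, there are at most $p^{a+b}2^a|\mathcal J|\le e^{3(a+b)L}$ choices of $(M,A,J,\zeta)$. The total failure probability is thus at most $3\sum_{a\ge1,b\ge0}e^{-2(a+b)L}\to0$. Outside the failure event,
$$\sum_{\ell\in A}\{(\chi^1_\ell)^2+(\chi^2_\ell)^2+z_\ell\}\le\frac Cn\big\{a+t+\sqrt{aJt}\big\}\le C(a+b)\lambda_J.$$
Together with (16) and (17), this proves (i).

For (ii), condition also on $\mathcal D_1$ and $\mathcal D_2$. This fixes $\hat M$, and $|\hat M|\le s|\mathcal J|\le\bar s$. If $S\subset\hat M$, then $U=\varnothing$ and $w_\ell=\beta_\ell$ for $\ell\in\hat M$. Repeat the argument on $\mathcal D_3,\mathcal D_4$ with $A=\{\ell\}$ and $t=5L$. The union bound is now over $\ell$, $J$ and one sign only. ∎

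The last lemma is deterministic.

**Lemma A.5.** *There are $N_0$ and $\Lambda_0$, depending only on $\kappa$ and $C_1$, such that the following holds for fixed $\Lambda\ge\Lambda_0$ and large $n$. Suppose that (15) holds, and that for some $J\in\mathcal J$,*
$$\|\beta_\ell\|\ge5\kappa\tau_J\quad\text{and}\quad\|\beta_\ell-\Pi_J\beta_\ell\|\le\frac{\|\beta_\ell\|}{5\kappa}\qquad\text{for all }\ell\in S.\tag{18}$$
*Then $\hat M_J=S$.*

*Proof.* We drop the subscript $J$. Each model visited has at most $(N_0+1)s$ elements, so all unions of sets used below have at most $(N_0+3)s\le\bar s$ elements. For a model $M$, put $U=S\setminus M$ and
$$R(M)=\min_{b:\,b_{M^c}=0}(\beta-b)^\top\Gamma(\beta-b),\qquad F(M)=\tau^2|M\setminus S|,\qquad\Psi(M)=F(M)+4\kappa R(M).$$
We show that every cycle halves $\Psi$.

*Step 1: population inequalities.* The minimizer $b$ equals $w_M$ on $M$. The vector $\Gamma(\beta-b)$ vanishes on $M$ and equals $w$ off $M$. Hence $R=\langle w_U,\beta_U\rangle$. The eigenvalue bounds and (18) give
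$$\|\beta_U\|^2/\kappa\le R\le\kappa\|\beta_U\|^2,\qquad\|w_M-\beta_M\|^2\le\kappa R,\qquad\tau^2|U|\le R/(25\kappa).\tag{19}$$
For $A$ disjoint from $M$, evaluating the quadratic form at $b+w_A/\kappa$ shows that
$$\|\theta_A\|^2\le\|w_A\|^2\le\kappa\{R(M)-R(M\cup A)\}.\tag{20}$$
Split $\beta_U$ into $\Pi\beta_U$ and its remainder. By (18)–(20),
$$R=\langle w_U,\beta_U\rangle\le\Big(\|\theta_U\|+\frac{\|w_U\|}{5\kappa}\Big)\|\beta_U\|\le\|\theta_U\|\sqrt{\kappa R}+\frac R5,$$
so that
$$\|\theta_U\|^2\ge16R/(25\kappa).\tag{21}$$
Put $\gamma=C_1/\Lambda$. By (19) and $\epsilon_n\to0$, inequality (15) implies, for large $n$,
$$\|\hat\theta_A-\theta_A\|^2\le\gamma(R+F+\tau^2|A|).\tag{22}$$
We assume from now on that $\gamma\le1/(8N_0)$.

*Step 2: a forward step.* Let $A$ be the set added, and mark the quantities of the new model with a prime. Since $\tau^2|A|\le\|\hat\theta_A\|^2$, (22) gives
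$$\|\hat\theta_A\|^2\le2\|\theta_A\|^2+2\gamma(R+F)+2\gamma\|\hat\theta_A\|^2.$$
By (20), it follows that
$$\tau^2|A|\le\|\hat\theta_A\|^2\le4\kappa(R-R')+4\gamma\Psi.\tag{23}$$
As $F'\le F+\tau^2|A|$, we obtain $\Psi'\le(1+4\gamma)\Psi$.

Because $|U|\le s$, the definition of $A$ gives $\|\hat\theta_U\|^2\le\|\hat\theta_A\|^2+\tau^2|U|$. Combining this with (21), (22) for the set $U$, (23) and (19),
$$\frac{16R}{25\kappa}\le2\|\hat\theta_A\|^2+3\tau^2|U|+2\gamma\Psi\le8\kappa(R-R')+\frac{3R}{25\kappa}+10\gamma\Psi.$$
Thus $R'\le(1-\nu)R+2\gamma\Psi$, where $\nu=1/(16\kappa^2)$.

Let $\Psi_0$ be the value at the start of a cycle. Throughout the forward steps $\Psi\le(1+4\gamma)^{N_0}\Psi_0\le2\Psi_0$. After them,
$$\Psi\le2\Psi_0,\qquad R\le\{(1-\nu)^{N_0}+4\gamma/\nu\}\Psi_0.\tag{24}$$

*Step 3: the backward step.* Let $M$ be the model before this step and $M''$ the model after it. Let $B=M''\setminus S$ be the inactive indices retained and $D=(M\cap S)\setminus M''$ the active indices deleted. Put $A=B\cup D$ and $z_\ell=|\hat\theta_\ell-\|\Pi\beta_\ell\||$. By (22) and (19),
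$$\|z_A\|^2\le2\gamma(\Psi+\tau^2|A|)+2\kappa R.\tag{25}$$
For $\ell\in B$, we have $z_\ell=\hat\theta_\ell\ge\tau$.

If $|M''|<s$, every deleted statistic is below $\tau$. If $|M''|=s$, then $|B|\ge|D|$, and no deleted statistic exceeds a retained one. In both cases $\|\hat\theta_D\|^2\le\tau^2|D|+\|z_B\|^2$. By (18),
$$\tfrac{24}{25}\|\beta_D\|^2\le\|\Pi\beta_D\|^2\le2\|z_D\|^2+2\|\hat\theta_D\|^2\le2\|z_A\|^2+\tfrac2{25}\|\beta_D\|^2.$$
Therefore $\|\beta_D\|^2\le3\|z_A\|^2$, and
$$\tau^2|A|\le\|z_B\|^2+\|\beta_D\|^2/25\le2\|z_A\|^2.$$
Inserting this in (25) gives $\|z_A\|^2\le4\gamma\Psi+4\kappa R$. Since $S\setminus M''=U\cup D$, (19) now yields
$$\Psi(M'')\le\|z_A\|^2+4\kappa^2(\kappa R+3\|z_A\|^2)\le52\kappa^2\gamma\Psi+56\kappa^3R.$$

*Step 4: conclusion.* By (24),
$$\Psi(M'')\le\{56\kappa^3(1-\nu)^{N_0}+224\kappa^3\gamma/\nu+104\kappa^2\gamma\}\Psi_0.$$
Choose $N_0$ so that the first term in braces is at most $1/4$. Then choose $\Lambda_0$ so that $\gamma\le1/(8N_0)$ and the other two terms sum to at most $1/4$. Every cycle now halves $\Psi$.

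Initially $\Psi(\varnothing)\le Cs\le Cn$. After $\lceil3\log_2n\rceil$ cycles, $\Psi\le Cn^{-2}<\tau^2$. By (19), $\Psi\ge\tau^2|M\triangle S|$, so $M=S$. ∎

### A.3. Proof of Theorem 1

Let $J_*$ be the minimum of $K$ and the smallest power of two that is at least $(n/\sqrt L)^{2/(4r+1)}$. Then $\lambda_{J_*}\le3\rho_n^2$. By (4) and Assumption 1,
$$\|\alpha_\ell-\beta_\ell\|\le CK^{-r}=o(\rho_n).$$
The difference $\beta_\ell-\Pi_{J_*}\beta_\ell$ vanishes if $J_*=K$. Otherwise its norm is at most $CJ_*^{-r}\le C\rho_n$. Thus (18) holds at $J_*$ once $C_*$ is a large enough multiple of $\sqrt\Lambda$.

By Lemmas A.4(i) and A.5, w.h.p. $\hat M_{J_*}=S$, and hence $S\subset\hat M$. Lemma A.4(ii) then applies, and $\Lambda\ge8C_1$. For $\ell\in\hat M\setminus S$ and every $J\in\mathcal J$,
$$\hat\theta'_{\ell,J}(\hat M)\le(C_1\lambda_J)^{1/2}<\tau_J.$$
For $\ell\in S$, (18) gives $\|\Pi_{J_*}\beta_\ell\|\ge4\tau_{J_*}$, so $\hat\theta'_{\ell,J_*}(\hat M)\ge3\tau_{J_*}$. Therefore $\hat S=S$. ∎

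### A.4. Proof of Theorem 2

On the event $\hat S=S$, the estimator coincides with the one computed from the fixed set $S$, so it suffices to analyze the latter. In this proof $K$, $J^\circ$, $\delta_n$ and $\Delta_n$ are evaluated at $L=\log n$.

The ratio $\Delta_n/\delta_n^2$ is nondecreasing in $L$. It therefore still tends to zero, and Lemmas A.1 and A.3 apply to the reduced problem. In particular $\|\mathbf a_1\|\le\delta_n$ w.h.p.

By (13), $v^1(S)=\beta+\mathbf V_1\mathbf a_1+\mathbf V_1\mathbf e_1$ on $S$. Apply Lemma A.2 with $t=3\log n$. W.h.p., for all $\ell\in S$ and all $J\in\mathcal J$ with $J\ge J^\circ$,
$$\|\Pi_Jv^1_\ell-\alpha_\ell\|\le CJ^{-r}+C\delta_n+C\Big(\frac{J+\log n}{n}\Big)^{1/2}\le C\Big(\frac{J+\log n}{n}\Big)^{1/2},$$
where the last step uses (12). Enlarging $\Lambda_0$ if necessary, (8) and (12) give
$$\max_{\ell\in S}\|\hat\alpha_\ell-\alpha_\ell\|\le C_\Lambda\delta_n\le C_\Lambda n^{-r/(2r+1)}.\qquad∎$$

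### A.5. Proof of Theorem 3

We use mixtures over random signs, as in Ingster and Suslina (2003). Constants here may depend on $\sigma$, $\mu$ and $\mathcal I$. Let $P_0$ be the law of the sample when $\eta=0$.

Suppose that for each $\ell$ we have a mixture $P_\ell$ of admissible models with $S=\{\ell\}$ such that
$$E_0(dP_\ell/dP_0)^2\le p^{1/2}.\tag{26}$$
The events $\{\check S=\{\ell\}\}$ are disjoint, so the Cauchy–Schwarz inequality gives
$$\frac1p\sum_\ell P_\ell(\check S=\{\ell\})\le\frac{p^{1/4}}p\sum_\ell P_0(\check S=\{\ell\})^{1/2}\le p^{-1/4}.$$
It suffices to construct such mixtures for each of the two terms in the rate, and then use the larger term.

Let $\pi_u$ be the likelihood ratio of one response at $\eta=u$ against $\eta=0$. Put $e_u=(\pi_u+\pi_{-u})/2-1$ and $o_u=(\pi_u-\pi_{-u})/2$. Conditionally on the covariates, both have mean zero under $P_0$, and
$$E_0o_u^2\le Cu^2e^{Cu^2},\qquad E_0e_u^2\le Cu^4e^{Cu^2}.\tag{27}$$
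In case (a), this follows from $E_0\pi_u\pi_v=e^{uv/\sigma^2}$. In case (b), it follows for small $|u|$ from Taylor's theorem and
$$\pi_u-1=\frac{\{\mu(u)-\mu(0)\}\{Y-\mu(0)\}}{\mu(0)\{1-\mu(0)\}}.$$
If $|u|\le Ca|T_\ell|$ and $a$ is small, then by (C2) the bounds in (27) have conditional means given $\mathbf X$ at most $Ca^2$ and $Ca^4$.

For the first term of the rate, take $\alpha_\ell\equiv a$ with $a^2=c_0\log p/n$. The left side of (26) is at most $(1+Ca^2)^n\le p^{Cc_0}$, which suffices for small $c_0$.

For the second term, let $\psi$ be infinitely differentiable and supported in $(0,1)$, with $\int\psi=0$ and $\int\psi^2=1$. Put
$$J=\big\lceil(n/\sqrt{\log p})^{2/(4r+1)}\big\rceil,\qquad a^2=c_0\frac{\sqrt{J\log p}}n,\qquad \alpha_\ell^\zeta(\mathbf x)=a\sum_{j=1}^J\zeta_j\psi(Jx_1-j+1),$$
where $\zeta\in\{\pm1\}^J$. Then
$$\|\alpha_\ell^\zeta\|^2=a^2\ge c_0(\sqrt{\log p}/n)^{4r/(4r+1)},$$
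and the Hölder norm is at most $CaJ^r\le C\sqrt{c_0}$. For small $c_0$ these models are admissible. Let $P_\ell$ be their uniform mixture.

Put $u=aT_\ell\sum_j\psi(JX_1-j+1)$, and let $1_j$ indicate that $X_1$ lies in the $j$th of $J$ equal intervals. The likelihood ratio of one observation is $\pi^\zeta=1+e_u+\sum_j\zeta_j1_jo_u$. Hence
$$E_0\pi^\zeta\pi^{\zeta'}=1+E_0e_u^2+\sum_{j=1}^J\big\{(\zeta_j+\zeta_j')E_0(1_je_uo_u)+\zeta_j\zeta_j'E_0(1_jo_u^2)\big\}.$$
For independent uniform $\zeta$ and $\zeta'$, the summands are independent, centered and bounded by $Ca^2/J$. By $1+x\le e^x$, Hoeffding's lemma and $J\le n$,
$$E_0\Big(\frac{dP_\ell}{dP_0}\Big)^2=E_{\zeta,\zeta'}\big(E_0\pi^\zeta\pi^{\zeta'}\big)^n\le\exp\big(Cna^4+Cn^2a^4/J\big)\le p^{Cc_0^2}.$$
This gives (26) for small $c_0$. ∎

### A.6. Proof of Theorem 4

Lemmas A.4 and A.5 and Section A.3 use the model only through four facts:

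1. the spaces are nested, have dimension $O(J)$, and approximate the uniformly bounded components with $L_2$ error $O(J^{-r})$;
2. the eigenvalues of $\Gamma_{AA}$ are bounded above and below for $|A|\le\bar s$;
3. the conclusion of Lemma A.1 holds;
4. the decomposition (13) holds with $\|\mathbf a_h\|^2=O_p(\Delta_n)$.

It is immaterial that the spaces now depend on $\ell$.

For the first fact, truncate the Fourier series of $f_\ell$ and recenter it. The second follows from (10) and the bounds on the marginal densities. For the fourth, the functions $f_\ell-\Pi_Kf_\ell$ are centered, so (10) gives $E\|\mathbf a_h\|^2\le CsK^{-2r}\le C\Delta_n$.

For the third fact we use Theorem 3 of Wahl (2014). Under the density bounds and the lower bound in (10), it states the following for these trigonometric spaces. If $0<\epsilon<1$ and
$$(\bar sK/m)^{1/2}\log^2(2pK\vee m)\le c\epsilon,$$
then, with probability at least $1-3\exp\{-cm\epsilon^2/(\bar sK)\}$, the empirical and population squared norms of every sum of at most $\bar s$ components have ratio in $[1-\epsilon,1+\epsilon]$. His spaces also contain the constants. This does not affect the lower bound in (10), since constants are orthogonal to centered sums.

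Our choice of $K$ permits $\epsilon=C/\sqrt{\log n}$, and the failure probability is then at most $3e^{-cL^4}$. This gives the conclusion of Lemma A.1, and the argument of Section A.3 completes the proof. ∎
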